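# Capacity of Quantum Noisy Permutation Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study the quantum version of the noisy permutation channel, in which $n$ systems pass independently through a quantum channel $\mathcal N$ and are then put in a uniformly random order. For every finite-dimensional $\mathcal N$ and every error probability in $(0,1)$, we determine the size of the best entanglement-assisted code up to a constant factor. This gives the capacity (normalized by $\log n$) together with a strong converse. If the confusability graph of $\mathcal N$ is complete, the capacity is $\frac12(\operatorname{rank}\mathcal N-1)$ with or without entanglement, and only a bounded number of qubits can be sent. This class contains the strictly positive classical channels and the depolarizing, erasure and amplitude damping channels. The main ingredient is a de Finetti theorem in which noise replaces the usual polynomial overhead by a constant. We also find the classical, entanglement-assisted and quantum capacities of all qubit channels, and a three-outcome measurement whose capacity is $5/4$.

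**Index Terms**—Permutation channel, quantum channel capacity, de Finetti theorem, covering, strong converse.

## I. Problem Statement and Main Results

In the noisy permutation channel of Makur [1], $n$ letters pass through a discrete memoryless channel (DMC) $W$, and the receiver sees the outputs in a uniformly random order. Only polynomially many messages can be sent, so the rate of a code of size $M$ is $\log M/\log n$.

We let the letters be quantum systems. Let $\mathcal N$ be a channel from $A$ to $B$, both of finite dimension at least two, and let $\mathcal P_n$ apply a uniformly random permutation to $n$ tensor factors. The *quantum noisy permutation channel* is
$$\Phi_n=\mathcal P_n\circ\mathcal N^{\otimes n}=\mathcal N^{\otimes n}\circ\mathcal P_n .$$
The $n$ inputs may be entangled with each other, and the receiver may measure all outputs jointly. For $\epsilon\in(0,1)$, define:

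- $M^*(n,\epsilon)$, the largest number of messages that can be sent over $\Phi_n$ with average error at most $\epsilon$;
- $M_E^*(n,\epsilon)$, the same number when sender and receiver may share any entangled state in advance;
- $K^*(n,\epsilon)$, the largest dimension of a quantum system that can be sent, without assistance, with entanglement fidelity at least $1-\epsilon$.

The capacity is
$$C_{\rm perm}=\lim_{\epsilon\to0}\liminf_{n\to\infty}\frac{\log M^*(n,\epsilon)}{\log n}.$$
The entanglement-assisted capacity $C^E_{\rm perm}$ and the quantum capacity $Q_{\rm perm}$ are defined in the same way from $M_E^*$ and $K^*$.

For a DMC, Makur [1] showed that the rate $\frac12(\operatorname{rank}W-1)$ is achievable. Tang and Polyanskiy [2] proved that it is optimal when $W$ is strictly positive, and they also solved the block diagonal, erasure and Z-channels. They asked for the capacity of a general DMC and for a strong converse. Feng et al. [3] proved a strong converse with bounded remainder for strictly positive $W$. In the quantum setting, Diebra et al. [4] counted zero-error messages when $\mathcal N$ is the identity on $\mathbb C^d$. The counts are of order $n^{d(d+1)/2-1}$ without assistance and $n^{d^2-1}$ with it. We know of no earlier capacity result for this model with quantum noise.

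### A. Main Results

Let $A'$ be a copy of $A$ and put $\mathcal H=A\otimes A'$. Fix an isometry $V:A\to B\otimes E_0$ with $\mathcal N(\rho)=\operatorname{Tr}_{E_0}V\rho V^\dagger$, and put $E=E_0\otimes A'$. Through $V\otimes\mathbb 1$, a pure state $\psi=|\psi\rangle\langle\psi|$ on $\mathcal H$ becomes a pure state on $B\otimes E$. Its marginals are $\psi_B$, held by the receiver, and $\psi_E$, held by the environment.

Partition each real space of Hermitian operators into cubes of side $\delta$. Let $x(\psi)$, $y(\psi)$, $z(\psi)$ be the cubes containing $\psi$, $\sqrt{\psi_B}$, $\sqrt{\psi_E}$. Let $\Omega_\delta$ be the finite set of triples $(x,y,z)$ that occur. Define
$$I(\delta)=\max_{\mu}\ \big[H(X,Y|Z)+H(Y)\big],\tag{1}$$
where $\mu$ ranges over distributions of $(X,Y,Z)$ on $\Omega_\delta$ and $H$ is Shannon entropy. This is a classical concave maximization involving a single use of $\mathcal N$.

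**Theorem 1 (Every Channel).** *For every $\mathcal N$ and every $\epsilon\in(0,1)$,*
$$\log M_E^*(n,\epsilon)=I(n^{-1/2})+O(1).\tag{2}$$
*Moreover, the limit*
$$C^E_{\rm perm}=\lim_{\delta\to0}\frac{I(\delta)}{2\log(1/\delta)}\tag{3}$$
*exists, so the strong converse holds. If $\mathcal N$ has a classical input, meaning that it begins by measuring in a fixed basis, then (2) and (3) also hold for $M^*$ and $C_{\rm perm}$.*

Up to a bounded term, the objective in (1) equals $H(X)+H(Y)-H(Z)$. Thus (3) is the capacity formula of Bennett, Shor, Smolin and Thapliyal [5], with each von Neumann entropy replaced by the entropy of a quantized random state. The case of classical input includes every DMC, so (3) also gives an entropy formula answering the two questions of [2].

For a large class of channels the formula reduces to a rank. Let $N_i$ be Kraus operators of $\mathcal N$. The span of the products $N_i^\dagger N_j$ is the confusability graph of $\mathcal N$ [6]. We call $\mathcal N$ *complete* if this span contains every operator on $A$. A DMC is complete exactly when every two inputs have a common possible output. The depolarizing, erasure and amplitude damping channels are complete at every positive noise level. We write $\operatorname{rank}\mathcal N$ for the rank of $\mathcal N$ as a linear map on operators.

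**Theorem 2 (Complete Channels).** *Let $\mathcal N$ be complete with $r=\operatorname{rank}\mathcal N$, and fix $\epsilon\in(0,1)$.*

1. *Both $M^*(n,\epsilon)$ and $M_E^*(n,\epsilon)$ are $\Theta(n^{(r-1)/2})$. In particular,*
$$C_{\rm perm}=C^E_{\rm perm}=\frac{r-1}{2}.$$
2. *$K^*(n,\epsilon)$ is bounded in $n$.*
3. *Suppose $\mathcal N=(1-p)\mathcal N'+p\mathcal R$, where $0<p<1$, $\mathcal N'$ is a channel, and $\mathcal R$ is a channel with constant output. Then there is $\epsilon_0=\epsilon_0(p,\dim A)>0$ such that $K^*(n,\epsilon)=1$ for all $n$ and all $\epsilon<\epsilon_0$.*

The converse in [2] rests on the fact that noise brings a uniformly drawn sequence of fixed type within bounded divergence of an iid sequence. Our next result is a counterpart that holds for all entangled inputs and in the operator order.

**Theorem 3 (Noisy de Finetti Theorem).** *Let $\mathcal N$ be complete. There is a constant $\beta=\beta(\mathcal N)$ with the following property. For every $n$ there is a channel $\mathcal M_n$ that measures its input, obtains the description of a state $\sigma$ on $B$, and outputs $\sigma^{\otimes n}$, such that $\beta\mathcal M_n-\Phi_n$ is completely positive. In particular, for every permutation-invariant state $\rho$ on $A^{\otimes n}$ there is a probability measure $\nu$ with*
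$$\mathcal N^{\otimes n}(\rho)\le\beta\int\sigma^{\otimes n}\,d\nu(\sigma).$$

The postselection technique [7] gives such a bound for all channels, with a factor of order $n^{d^2-1}$, where $d=\dim A$. The fidelity-weighted version of Lancien and Winter [8] also has a polynomial factor. Constant bounds for classical permutation mixtures on general alphabets are due to Han and Niles-Weed [9].

Without completeness the three capacities can all differ, and they need not be multiples of $1/2$.

**Theorem 4 (Other Channels).**

1. *Every qubit-to-qubit channel is either complete or, up to unitaries at the input and output, a dephasing channel $\mathcal N_\gamma(\rho)=\gamma\rho+(1-\gamma)\operatorname{diag}\rho$ with $\gamma\in[0,1]$. The capacities of $\mathcal N_\gamma$ are:*

| | $C_{\rm perm}$ | $C^E_{\rm perm}$ | $Q_{\rm perm}$ |
|---|---|---|---|
| $\gamma=1$ | $2$ | $3$ | $1$ |
| $0<\gamma<1$ | $3/2$ | $2$ | $1/2$ |
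| $\gamma=0$ | $1$ | $1$ | $0$ |

2. *There is a three-outcome measurement on $\mathbb C^4$ for which $M^*(n,\epsilon)$ and $M^*_E(n,\epsilon)$ are both $\Theta(n^{5/4})$ for every $\epsilon\in(0,1)$.*

The first and last rows of the table are known or elementary, and are included for comparison. For an arbitrary channel with quantum input we determine $C^E_{\rm perm}$, but we only bound $C_{\rm perm}$ and $Q_{\rm perm}$ (Propositions 2 and 4).

*Paper Organization.* Section II bounds the output by product states and proves Theorem 3. Section III proves the converses. Section IV constructs codes and completes Theorems 1 and 2, except for two steps deferred to Appendices A and B. Appendix C proves Theorem 4.

### B. Motivation

*Carriers without labels.* The model describes quantum carriers whose positions or arrival times are lost, as in [4]. Theorem 2 shows that the gain from shared entanglement found in [4] drops to a constant factor under any amount of depolarizing noise. The gain from quantum letters survives: the capacity is $(d^2-1)/2$ unless the depolarization is total.

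*Permutation-invariant codes.* A code in the symmetric subspace is unaffected by $\mathcal P_n$. Part 3 of Theorem 2 therefore shows that such codes, at fixed local dimension, have no threshold against erasure or depolarizing noise. Their optimal exact distance was found by Zhang and Chen [10]. Good codes do exist when the local dimension grows with $n$ [11].

### C. Notation

Logarithms are natural. The letters $c,C$ denote positive constants that depend only on $\mathcal N$ and on any displayed subscripts. They may change from line to line. Except in Appendix A, $\delta=n^{-1/2}$. Standard facts about quantum states are taken from [12].

The fidelity is $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$, and the Hellinger distance is $h(\rho,\sigma)=\|\sqrt\rho-\sqrt\sigma\|_2$. Hölder's inequality gives $F^2\le\operatorname{Tr}\sqrt\rho\sqrt\sigma\le F$. Together with the Fuchs–van de Graaf inequality, this yields
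$$2(1-F)\le h^2\le2(1-F^2),\qquad \tfrac12\|\rho-\sigma\|_1\le\sqrt{1-F^2}\le h.\tag{4}$$
For pure states put $t(\psi,\phi)=1-|\langle\psi|\phi\rangle|^2$, so that $h(\psi,\phi)^2=2t$. By (4) and the monotonicity of fidelity, passing from pure states to their marginals does not increase $h$.

Let $D=\dim\mathcal H$. The symmetric subspace $\operatorname{Sym}^n\mathcal H$ has dimension $D_n=\binom{n+D-1}{D-1}$ and projector $\Pi=D_n\int\psi^{\otimes n}d\psi$, where $d\psi$ is the uniform probability measure on unit vectors. For uniform $\phi$ we have $\mathbb P[t(\psi,\phi)\le s]=s^{D-1}$. A change of variables gives
$$D_n\int\big(1-\kappa\, t(\psi,\phi)\big)^n\,d\phi\le\kappa^{1-D},\qquad0<\kappa\le1,\tag{5}$$
with equality at $\kappa=1$.

We use three facts about the cubes.

- (G1) A ball of radius $k\delta$, with $k\ge1$, meets at most $Ck^C$ cubes.
- (G2) Each cube $x$ occurs in at most $C$ triples, because taking marginals does not increase $h$.
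- (G3) The pure states in one cube $x$ have measure at most $C\delta^{2(D-1)}\le C/D_n$.

Finally, $m(y,z)$ is the number of $x$ with $(x,y,z)\in\Omega_\delta$.

## II. Majorization by Product States

### A. Reduction to Symmetric Inputs

We use the random purification channel of Tang, Wright and Zhandry [13], in the form given by Girardi, Mele and Lami [14].

**Lemma 1 ([13], [14]).** *There is a channel $\mathcal S_n$ from $A^{\otimes n}$ to $\operatorname{Sym}^n(A\otimes A')$ with $\operatorname{Tr}_{A'^n}\circ\,\mathcal S_n=\mathcal P_n$. It maps $\rho^{\otimes n}$ to a mixture of states $v^{\otimes n}$, where each $v$ purifies $\rho$.*

Regard $\operatorname{Sym}^n\mathcal H$ as a subspace of $(B\otimes E)^{\otimes n}$, and let $\hat\Phi_n$ be the partial trace over $E^{\otimes n}$ on this subspace. Then $\Phi_n=\hat\Phi_n\circ\mathcal S_n$ and $\hat\Phi_n=\Phi_n\circ\operatorname{Tr}_{A'^n}$. The two channels therefore have the same optimal code sizes, and we work with $\hat\Phi_n$.

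### B. The Basic Inequality

Write $F_{\psi\phi}=F(\psi_E,\phi_E)$. Coherence between $|\psi\rangle^{\otimes n}$ and $|\phi\rangle^{\otimes n}$ reaches the receiver only to the extent that the environment cannot tell the two states apart. The next proposition makes this quantitative.

**Proposition 1.** *There are states $\sigma_{\psi\phi}$ on $B$ with*
$$h(\sigma_{\psi\phi},\psi_B)\le3\sqrt{1-F_{\psi\phi}}\tag{6}$$
*such that the following holds. Let $\Psi$ be a state on $\operatorname{Sym}^n\mathcal H\otimes R$, and put $\rho_\psi=\langle\psi|^{\otimes n}\Psi|\psi\rangle^{\otimes n}$, an operator on $R$. For every measurable function $u$ taking finitely many positive values,*
$$(\hat\Phi_n\otimes{\rm id})(\Psi)\le D_n^2\iint\frac{u(\psi)}{u(\phi)}F_{\psi\phi}^n\ \sigma_{\psi\phi}^{\otimes n}\otimes\rho_\psi\ d\phi\,d\psi.\tag{7}$$
*If $R$ is trivial, so that the $\rho_\phi$ are scalars, then also*
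$$\hat\Phi_n(\Psi)\le D_n^2\iint F_{\psi\phi}^n\ \rho_\phi\,\sigma_{\psi\phi}^{\otimes n}\ d\phi\,d\psi.\tag{8}$$

*Proof.* Let $T=T_{\psi\phi}=\operatorname{Tr}_E|\psi\rangle\langle\phi|$. By Uhlmann's theorem, $\|T\|_1=F_{\psi\phi}$. Define $\sigma_{\psi\phi}$ by $\sqrt{TT^\dagger}=F_{\psi\phi}\sigma_{\psi\phi}$, and set $\sigma_{\psi\phi}=\psi_B$ if $T=0$. Since $T_{\phi\psi}=T^\dagger$, we have $\sqrt{T^\dagger T}=F_{\psi\phi}\sigma_{\phi\psi}$.

By linearity we may assume that $\Psi$ is pure. With $f_\psi=\langle\psi|^{\otimes n}|\Psi\rangle\in R$, the integral formula for $\Pi$ gives
$$(\hat\Phi_n\otimes{\rm id})(\Psi)=D_n^2\iint T_{\psi\phi}^{\otimes n}\otimes f_\psi f_\phi^\dagger\ d\phi\,d\psi.$$
A singular value decomposition writes $T^{\otimes n}=\sum_ia_ib_i^\dagger$, where
$$\sum_i a_ia_i^\dagger=F_{\psi\phi}^n\sigma_{\psi\phi}^{\otimes n},\qquad\sum_i b_ib_i^\dagger=F_{\psi\phi}^n\sigma_{\phi\psi}^{\otimes n}.$$
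For vectors $a,b$ and $w>0$ we have $ab^\dagger+ba^\dagger\le w\,aa^\dagger+w^{-1}bb^\dagger$. Apply this with $a=a_i\otimes f_\psi$, $b=b_i\otimes f_\phi$ and $w=u(\psi)/u(\phi)$. Then sum over $i$ and integrate. Swapping $\psi$ and $\phi$ exchanges the two terms on each side, so we obtain (7). For (8), take $a=\bar f_\phi a_i$, $b=\bar f_\psi b_i$ and $w=1$.

It remains to prove (6). Abbreviate $F=F_{\psi\phi}$ and $\sigma=\sigma_{\psi\phi}$. View $|\psi\rangle$ and $|\phi\rangle$ as matrices $P$ and $Q$ with rows indexed by $B$, so that $T=PQ^\dagger$ and $\psi_B=PP^\dagger$. After multiplying $Q$ on the left by a unitary, we have $PQ^\dagger=F\sigma$. Put $G_\pm=(P\pm Q)/2$. Then
$$G_+G_+^\dagger-G_-G_-^\dagger=F\sigma,\qquad\|G_-\|_2^2=(1-F)/2.$$
The Powers–Størmer inequality $\|\sqrt S-\sqrt{S'}\|_2^2\le\|S-S'\|_1$ gives
$$\Big\|\sqrt{G_+G_+^\dagger}-\sqrt{F\sigma}\Big\|_2\le\|G_-\|_2.$$
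The Araki–Yamagami inequality [15], $\|\sqrt{SS^\dagger}-\sqrt{S'S'^\dagger}\|_2\le\sqrt2\|S-S'\|_2$, gives
$$\Big\|\sqrt{\psi_B}-\sqrt{G_+G_+^\dagger}\Big\|_2\le\sqrt2\|G_-\|_2.$$
Finally, $\|\sqrt{F\sigma}-\sqrt\sigma\|_2=1-\sqrt F\le\sqrt{1-F}$. Adding the three bounds proves (6). ∎

### C. Proof of Theorem 3

For any channel $\mathcal N$, define $\mathcal M_n$ in four steps:

1. Apply $\mathcal S_n$.
2. Measure with the POVM $D_n\psi^{\otimes n}d\psi$.
3. Draw $\phi$ with density proportional to $F_{\psi\phi}^n$.
4. Output $\sigma_{\psi\phi}^{\otimes n}$.

Inequality (7) with $u=1$ holds for every reference system $R$. Hence $\beta_n\mathcal M_n-\Phi_n$ is completely positive, where
$$\beta_n=\max_\psi D_n\int F_{\psi\phi}^n\,d\phi.\tag{9}$$

Now let $\mathcal N$ be complete. Its complementary channel $\rho\mapsto[\operatorname{Tr}N_i\rho N_j^\dagger]_{ij}$ is then an injective linear map. The tensor product of this map with the identity on $A'$ is also injective, and it sends $\psi$ to $\psi_E$. Thus $\|\psi_E-\phi_E\|_1\ge c\|\psi-\phi\|_1=2c\sqrt{t(\psi,\phi)}$. By (4), there is $\kappa\in(0,1]$ such that
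$$F_{\psi\phi}\le1-\kappa\,t(\psi,\phi).\tag{10}$$
By (5), $\beta_n\le\kappa^{1-D}$ for all $n$. ∎

## III. Covering Converse

As in [2], we cover the possible outputs by product distributions. The total mass in (7) can be polynomially large, so an approximation in divergence or trace distance is not enough. We need a covering in the operator order.

### A. Covering Basics

**Lemma 2.** *Let $\bar\sigma$ be a state on $B$, let $L\ge1$, and put $b=(\dim B)^2$. There is $\tau\ge0$ on $B^{\otimes n}$ with $\operatorname{Tr}\tau\le e(L+1)^{b-1}$ such that $\sigma^{\otimes n}\le\tau$ for every state $\sigma$ with $h(\sigma,\bar\sigma)^2\le L/n$.*

*Proof.* Let $v$ and $\bar v$ be the purifications obtained by reading the matrices $\sqrt\sigma$ and $\sqrt{\bar\sigma}$ as vectors. Then $t(v,\bar v)\le h(\sigma,\bar\sigma)^2\le L/n$. Put
$$w=\bar v+\lambda(\mathbb 1-\bar v),\qquad\lambda=\frac L{L+1}.$$
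We have $\langle v|w^{-1}|v\rangle=1+t(v,\bar v)/L\le1+1/n$, and so $v\le(1+1/n)w$. It follows that $v^{\otimes n}\le e\,\Pi'w^{\otimes n}\Pi'$, where $\Pi'$ projects onto the symmetric subspace. Also
$$\operatorname{Tr}\Pi'w^{\otimes n}\le\sum_{j\ge0}\binom{j+b-2}{b-2}\lambda^j=(L+1)^{b-1}.$$
Trace out the purifying systems to obtain $\tau$. ∎

The weights of the covering come from the optimality conditions of (1). We write $\mu(y)$ and $\mu(x,y|z)$ for the marginals and conditionals of $\mu$.

**Lemma 3.** *Let $\mu$ attain $I=I(\delta)$. Then $\mu(y)>0$ for every $y$ that occurs in $\Omega_\delta$. For every $z$,*
$$\sum_{(x,y):\,(x,y,z)\in\Omega_\delta}\frac1{\mu(y)}\le e^{I}.\tag{11}$$
*Whenever $\mu(x,y,z)>0$,*
$$\mu(x,y|z)\,\mu(y)=e^{-I}.\tag{12}$$

*Proof.* Let $\mu'$ be any distribution on $\Omega_\delta$. By concavity of conditional entropy, the objective at $\mu_s=(1-s)\mu+s\mu'$ is at least
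$$(1-s)H_\mu(X,Y|Z)+sH_{\mu'}(X,Y|Z)+H_{\mu_s}(Y).$$
This expression equals $I$ at $s=0$ and never exceeds $I$. Its right derivative at $0$ is therefore nonpositive, which means
$$H_{\mu'}(X,Y|Z)+\mathbb E_{\mu'}\log\frac1{\mu(Y)}\le I.$$
In particular, $\mu(y)>0$ for every $y$ that occurs. Taking $\mu'$ supported on a single $z$ and proportional to $1/\mu(y)$ gives (11).

For $\mu'=\mu$ the last display is an equality. By the Gibbs variational principle and (11), its left side conditioned on any $Z=z$ is at most $I$. So equality holds for every $z$ of positive mass. The equality case of the Gibbs principle is (12). ∎

### B. Converse Bounds

**Proposition 2.** *For every $\mathcal N$, $n$ and $\epsilon$,*
$$M_E^*(n,\epsilon)\le\frac{C}{1-\epsilon}\,e^{I(\delta)},\tag{13}$$
$$M^*(n,\epsilon)\le\frac C{1-\epsilon}\sum_y\max_zm(y,z),\tag{14}$$
$$K^*(n,\epsilon)\le\frac{\beta_n}{1-\epsilon}\le\frac C{1-\epsilon}\max_z\sum_ym(y,z).\tag{15}$$

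*Proof.* For $j\ge1$, let $S_j$ be the set of pairs $(\psi,\phi)$ with $j-1\le n(1-F_{\psi\phi})<j$. These pairs have three properties.

- The weight satisfies $F_{\psi\phi}^n\le e^{1-j}$.
- By (4), $h(\psi_E,\phi_E)\le2\sqrt j\,\delta$. By (G1), fixing one state of the pair leaves at most $Cj^C$ possible cubes $z$ for the other.
- By (6) and Lemma 2, there are operators $\tau_{y,j}\ge0$ of trace at most $Cj^C$ with $\sigma_{\psi\phi}^{\otimes n}\le\tau_{y(\psi),j}$.

To prove (13), take $\mu$ from Lemma 3 and put $u(\psi)=\mu(y(\psi))$. For fixed $\psi$, the second property, (G3) and (11) give
$$D_n\int_{\phi:\,(\psi,\phi)\in S_j}\frac{d\phi}{u(\phi)}\le Cj^Ce^{I}.$$
Therefore, for every $\psi$,
$$D_n\int\frac{u(\psi)}{u(\phi)}F^n_{\psi\phi}\,\sigma_{\psi\phi}^{\otimes n}\,d\phi\ \le\ \tau:=Ce^I\sum_y\mu(y)\sum_{j\ge1}j^Ce^{-j}\tau_{y,j}.$$
The operator $\tau$ does not depend on $\psi$, and $\operatorname{Tr}\tau\le Ce^I$.

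Consider a code with $M$ messages, and let $\omega_R$ be the receiver's part of the shared state. For each message, the encoded state $\Psi$ satisfies $D_n\int\rho_\psi\,d\psi=\omega_R$. By (7), the receiver's state is at most $\tau\otimes\omega_R$. The decoding operators sum to at most the identity, so the average success probability is at most $\operatorname{Tr}\tau/M$. This proves (13).

To prove (14), fix $\phi$ and integrate over $\psi$ instead. The three properties and (G3) give
$$D_n\int F^n_{\psi\phi}\,\sigma_{\psi\phi}^{\otimes n}\,d\psi\le C\sum_y\max_zm(y,z)\sum_{j\ge1}j^Ce^{-j}\tau_{y,j}.$$
By (8), every output state is bounded by the right side. The same bound on the success probability gives (14).

For (15), note that $\mathcal M_n$ breaks entanglement. Any code of dimension $K$ has entanglement fidelity at most $1/K$ over $\mathcal M_n$, and hence at most $\beta_n/K$ over $\Phi_n$. The bound on $\beta_n$ follows by splitting (9) over the sets $S_j$ and using (G3). ∎

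## IV. Achievability and Determining Capacity

### A. Estimating the Output State

The following estimator is that of Pelecanos, Spilecki, Tang and Wright [16]. We include the tail bound that we need.

**Lemma 4.** *There is a measurement on $B^{\otimes n}$ whose outcome is a state $\hat\sigma$ such that, on any input $\sigma^{\otimes n}$,*
$$\mathbb P[h(\hat\sigma,\sigma)\ge s\delta]\le Ce^{-s^2/4}\qquad\text{for all }s\ge0.$$

*Proof.* Apply Lemma 1 to $B$ to obtain $v^{\otimes n}$, where $v$ is a random purification of $\sigma$. Measure with the POVM $D_n'\hat v^{\otimes n}d\hat v$, where $D_n'$ is the dimension of the symmetric subspace. Let $\hat\sigma$ be the marginal of $\hat v$.

Given $v$, the outcome has density $D_n'(1-t)^n$ with $t=t(v,\hat v)$, and $h(\hat\sigma,\sigma)^2\le2t$. When $t\ge s^2/(2n)$, we have $(1-t)^n\le e^{-s^2/4}(1-t/2)^n$. Now apply (5) on the purified space with $\kappa=1/2$. ∎

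### B. Code Construction

Pure states with the same marginal on $E$ differ by a unitary on $B$. The receiver can undo that unitary coherently and then check that a superposition of these states is intact. This accounts for the term $H(X,Y|Z)$ in (1). Estimating $\psi_B$ accounts for the term $H(Y)$.

**Proposition 3.** *For every $\mathcal N$ and $\epsilon$, we have $M_E^*(n,\epsilon)\ge c_\epsilon e^{I(\delta)}$. If $\mathcal N$ has a classical input, the same bound holds for $M^*(n,\epsilon)$.*

*Proof.* We use position-based coding [17] with the Hayashi–Nagaoka inequality [18], in the following form. Let $\Psi$ be a state on $R$ and the channel input, with output $\Psi_{RB}$, and let $0\le\Lambda\le\mathbb 1$ act on $R\otimes B^{\otimes n}$. Then there is an assisted code with $M$ messages and error at most
$$2\operatorname{Tr}[(\mathbb 1-\Lambda)\Psi_{RB}]+4M\operatorname{Tr}[\Lambda(\Psi_R\otimes\Psi_B)].\tag{16}$$

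*The state.* Fix a large $L$ and a small $\eta$ with $1/\eta$ an integer. Subdivide the cubes to side $\eta\delta$, and let $\mu$ attain $I'=I(\eta\delta)$. Subdivision changes each entropy in (1) by at most $C_\eta$, so $I'\ge I(\delta)-C_\eta$.

For each triple $i=(x,y,z)$ in the support of $\mu$, choose a pure state $\psi_i$ having that triple. For each $z$, let $\psi_z$ be one of the chosen states having that $z$. Give $R$ an orthonormal basis $\{|i\rangle\}$ and put
$$|\Psi_z\rangle=\sum_{i}\sqrt{\mu(i|z)}\,|i\rangle|\psi_i\rangle^{\otimes n},\qquad\Psi=\sum_z\mu(z)\Psi_z.$$
Different values of $z$ use orthogonal subspaces of $R$, and $\Psi_B=\sum_i\mu(i)\psi_{i,B}^{\otimes n}$.

We have $|\langle\psi_i|\psi_{i'}\rangle|^n\le e^{-nh(\psi_i,\psi_{i'})^2/4}$. By (G1) and (G2), the Gram matrix of the vectors $|\psi_i\rangle^{\otimes n}$ has absolute row sums at most $C_\eta$. Hence
$$\Psi_R\le C_\eta\sum_i\mu(i)|i\rangle\langle i|.\tag{17}$$

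*The test.* Let $i=(x,y,z)$. By (4) and Uhlmann's theorem, there is a unitary $U_i$ on $B$ such that $\langle\psi_i|U_i|\psi_z\rangle$ is real and at least $\max(0,1-C\eta^2/n)$. Thus
$$\big\||\psi_i\rangle^{\otimes n}-(U_i|\psi_z\rangle)^{\otimes n}\big\|\le C\eta.\tag{18}$$
Define
$$\mathcal U=\sum_i|i\rangle\langle i|\otimes U_i^{\otimes n},\qquad|\alpha_z\rangle=\sum_i\sqrt{\mu(i|z)}\,|i\rangle.$$
Let $\Gamma_z$ be the POVM element of the event that the estimate in Lemma 4 is within $L\delta$ of $\psi_{z,B}$. The test is
$$\Lambda=\mathcal U\Big(\sum_z|\alpha_z\rangle\langle\alpha_z|\otimes\Gamma_z\Big)\mathcal U^\dagger.$$

*The first error term.* By (18), $|\Psi_z\rangle$ is within $C\eta$ of $\mathcal U|\alpha_z\rangle|\psi_z\rangle^{\otimes n}$. The test rejects the latter state with probability at most $Ce^{-L^2/4}$. Choose $\eta$ and $L$ so that the first term of (16) is at most $\epsilon/2$.

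*The second error term.* By (17),
$$\operatorname{Tr}[\Lambda(\Psi_R\otimes\Psi_B)]\le C_\epsilon\sum_{i,i'}\mu(i)\,\mu(i|z)\,\mu(i')\operatorname{Tr}\big[\Gamma_z(U_i^\dagger\psi_{i',B}U_i)^{\otimes n}\big],$$
where $i=(x,y,z)$ and $i'=(x',y',z')$. The state $U_i\psi_{z,B}U_i^\dagger$ is within $C\delta$ of $\psi_{i,B}$. Therefore
$$h(U_i^\dagger\psi_{i',B}U_i,\ \psi_{z,B})\ge\|y-y'\|-C\delta,$$
where $\|y-y'\|$ is the distance between the centers of the two cubes. By Lemma 4, the trace inside the sum is at most $C_\epsilon e^{-cn\|y-y'\|^2}$. By (12), $\mu(i|z)=e^{-I'}/\mu(y)$. Summing over all variables other than $y$ and $y'$ gives
$$\operatorname{Tr}[\Lambda(\Psi_R\otimes\Psi_B)]\le C_\epsilon e^{-I'}\sum_{y'}\mu(y')\sum_ye^{-cn\|y-y'\|^2}\le C_\epsilon e^{-I'}.$$
So (16) is at most $\epsilon$ for every $M\le c_\epsilon e^{I'}$. Since one message can always be sent, the first claim follows.

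*Classical input.* In this case $\Psi_{RB}=\sum_ap(a)\rho_R^a\otimes\Phi_n(|a\rangle\langle a|)$, where $a$ ranges over input strings. Draw codewords independently from $p$, and use the tests $\Lambda_a=\operatorname{Tr}_R[\Lambda(\rho^a_R\otimes\mathbb 1)]$. The Hayashi–Nagaoka random coding bound [18] is again (16), and this code uses no entanglement. ∎

Makur's lower bound [1] extends directly to quantum channels.

**Proposition 4.** *Every channel of rank $r$ satisfies $M^*(n,\epsilon)\ge c_\epsilon n^{(r-1)/2}$.*

*Proof.* The output states $\mathcal N(\rho)$ form a convex set of dimension $r-1$. This set contains $c_Ln^{(r-1)/2}$ points whose mutual trace distances exceed $2L\delta$. By (4), so do their Hellinger distances. Send the corresponding states $\rho^{\otimes n}$ and decode with Lemma 4. The error is at most $Ce^{-L^2/4}$. ∎

### C. Completing the Proofs

*Proof of Theorem 1.* Propositions 2 and 3 give (2). For classical input they give the same statement for $M^*$, since $M^*\le M_E^*$. Appendix A shows that the limit in (3) exists. Since $\log n=2\log(1/\delta)$, the ratio $\log M_E^*(n,\epsilon)/\log n$ converges to that limit for every $\epsilon$. ∎

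*Proof of Theorem 2.* By (4) and (10), two pure states with the same cube $z$ are within $C\delta$ of each other. So each $z$ occurs in at most $C$ triples, and $H(X,Y|Z)\le C$.

The set of matrices $\sqrt{\mathcal N(\rho)}$ is bounded and semialgebraic, and it has dimension $r-1$. Such a set meets $O(\delta^{1-r})$ cubes [19]. Hence $I(\delta)\le(r-1)\log(1/\delta)+C$. Part 1 now follows from (13) and Proposition 4. Part 2 follows from (15) and the bound $\beta_n\le\kappa^{1-D}$. Part 3 is proved in Appendix B. ∎

## V. Conclusion

We have determined the entanglement-assisted code size of every quantum noisy permutation channel up to a constant factor. We have also found the unassisted capacity for complete channels, channels with classical input, and qubit channels. The converse and the code rely on the same object, the set of pure inputs that the environment cannot distinguish at resolution $n^{-1/2}$.

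We leave three questions open.

1. What are $C_{\rm perm}$ and $Q_{\rm perm}$ for an arbitrary channel? Propositions 2 and 4 give bounds that need not meet.
2. Is the limit in (3) always rational?
3. Does part 3 of Theorem 2 hold for every complete channel, including amplitude damping?

## Appendix A: Existence of the Limit

We approximate $I(\delta)$ by a fixed number of steps of a Blahut–Arimoto iteration, of the kind used for quantum mutual information in [20]. We then show that each step has a well-defined exponent.

In this appendix $x,y,z$ are real vectors, of dimensions $k_1,k_2,k_3$, and $H_{\rm c}$ is differential entropy. Let $V_\delta$ be the closed $\delta$-neighborhood, in the maximum norm, of the set of triples $(\psi,\sqrt{\psi_B},\sqrt{\psi_E})$. For a bounded density $p$ on $V_\delta$, put
$$f(p)=H_{\rm c}(x,y|z)+H_{\rm c}(y)+\ell,\qquad\ell=(k_1+2k_2)\log\frac1\delta.$$

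Spreading an optimal $\mu$ uniformly over its cubes gives a density $p^*$ with $f(p^*)=I(\delta)$. In the other direction, every $p$ satisfies $f(p)\le I(\delta)+C$. Indeed, $f(p)$ is at most the objective of (1) evaluated at the quantized variables. Each cube meeting $V_\delta$ equals or is adjacent to a cube of $\Omega_\delta$, and moving mass to adjacent cubes changes each entropy by at most $C$.

### A. The Iteration

Let $p_0$ be uniform on $V_\delta$, and define
$$g_t=\log\frac{p_t(z)}{p_t(x,y,z)\,p_t(y)},\qquad Z_t=\int p_te^{g_t/2},\qquad p_{t+1}=\frac{p_te^{g_t/2}}{Z_t}.$$
Expanding the entropies gives, for any $p$,
$$f(p)-\ell=\mathbb E_pg_t-{\rm KL}(p\|p_t)+{\rm KL}\big(p(z)\|p_t(z)\big)-{\rm KL}\big(p(y)\|p_t(y)\big).$$
By data processing,
$$\mathbb E_pg_t-2\,{\rm KL}(p\|p_t)\le f(p)-\ell\le\mathbb E_pg_t.$$
Also, by the definition of $p_{t+1}$,
$$\mathbb E_pg_t=2\log Z_t+2\,{\rm KL}(p\|p_t)-2\,{\rm KL}(p\|p_{t+1}).$$
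Use the lower bound with $p=p_{t+1}$. Use the upper bound with $p=p^*$, and average it over $0\le t<T$. Since ${\rm KL}(p^*\|p_0)\le C\log(1/\delta)$ for small $\delta$, we obtain
$$I(\delta)-\frac CT\log\frac1\delta\ \le\ \ell+\max_{t<T}2\log Z_t\ \le\ I(\delta)+C,\tag{19}$$
where $C$ does not depend on $T$.

### B. Exponents of the Iterates

We use three standard facts [21]. Sets and functions defined by first-order formulas over the reals are semialgebraic. The sets in a semialgebraic family of subsets of $\mathbb R$ have a bounded number of components. A positive semialgebraic function of $\delta$ is asymptotic to $c\delta^q$ as $\delta\to0$, for some $c>0$ and $q\in\mathbb Q$.

Let $u$ be a positive function of $\delta$ and of a point in $V_\delta$, or in a coordinate projection of $V_\delta$. Call $u$ *tame* if there are a semialgebraic function $\tilde u$ and a constant $a$ such that, for small $\delta$,
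$$\delta^a\le\tilde u\le\delta^{-a},\qquad|\log(u/\tilde u)|\le a\log\log(1/\delta).$$
Products, quotients and square roots of tame functions are tame.

We claim that integrating out one coordinate also preserves tameness. Fix the other coordinates, and let
$$v=\sup_J\ |J|\inf_J\tilde u,$$
where $J$ ranges over intervals in the resulting section of the domain. The function $v$ is semialgebraic. The domain is a bounded union of cubes of side $2\delta$, so $2\delta^{a+1}\le v\le C\delta^{-a}$.

Each set $\{\tilde u\ge\lambda\}$ in the section consists of at most $N$ intervals, for a fixed $N$. Its length is therefore at most $Nv/\lambda$. Integrating over $\lambda$ gives
$$v\le\int\tilde u\le Nv\big(1+2a\log(1/\delta)\big).$$
This proves the claim.

By induction, every $p_t$ and $Z_t$ is tame. Hence $\log Z_t/\log(1/\delta)$ converges for each fixed $t$. By (19), the upper and lower limits of $I(\delta)/\log(1/\delta)$ differ by at most $C/T$. As $T$ is arbitrary, the limit exists. ∎

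## Appendix B: Proof of Part 3 of Theorem 2

It suffices to treat the channel that erases each factor of $\operatorname{Sym}^n\mathcal H$ with probability $p$, since a receiver holding its output can simulate $\hat\Phi_n$. The environment of this channel holds the erased factors and their positions.

Suppose a code of dimension $K\ge2$ has entanglement fidelity at least $1-\epsilon$. Encode half of a maximally entangled state, keep the other half in $R$, and let $J$ purify the encoder. Call the resulting pure state $\Psi$, and put
$$\Delta=\Psi-\Psi_R\otimes\Psi_{\mathcal H^nJ}.$$
Let $\theta_k$ be the trace norm of the marginal of $\Delta$ on $R$, $J$ and $k$ factors of $\mathcal H$. It is nondecreasing in $k$.

After decoding, the global pure state is within $2\sqrt\epsilon$ in trace norm of a product of the maximally entangled state and some other state. By the triangle inequality, $R$ and the environment (including $J$) are within $4\sqrt\epsilon$ of the product of their marginals. Thus
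$$\mathbb E\,\theta_k\le4\sqrt\epsilon\qquad\text{for }k\sim{\rm Bin}(n,q)\text{ and every }q\le p.\tag{20}$$

Let $P_\psi$ project onto the vector $\langle\psi|^{\otimes n}|\Psi\rangle\in R\otimes J$. Define the polynomial
$$g(w)=D_n\int\operatorname{Tr}\Big[\Delta\Big(P_\psi\otimes\big(\psi+w(\mathbb 1-\psi)\big)^{\otimes n}\Big)\Big]d\psi.$$
We estimate $g$ in three places.

*At the origin.* The term $\Psi$ of $\Delta$ contributes $1$ to $g(0)$. Since $\Psi_R=\mathbb 1/K$, the product term contributes at most $1/K$. So $g(0)\ge1/2$.

*In the unit disc.* On $\operatorname{Sym}^n\mathcal H$, the coefficient of $w^j$ in the tensor power is a projector of rank $\binom{j+D-2}{D-2}$. By Schur's lemma, its average over $\psi$ is this rank times $\Pi/D_n$. Since $\|\Delta\|_1\le2$,
$$|g(w)|\le2(1-|w|)^{1-D}.$$

*On a segment.* For $w=1-q$, the single-copy operator is $(1-q)\mathbb 1+q\psi$. Expand its tensor power, and use $0\le\int P_\psi\otimes\psi^{\otimes k}d\psi\le\mathbb 1/D_k$. With $k\sim{\rm Bin}(n,q)$ and $0<q\le p$, this gives
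$$|g(1-q)|\le\mathbb E\Big[\theta_k\frac{D_n}{D_k}\Big]\le\mathbb E[\theta_k]\ \mathbb E\Big[\frac{D_n}{D_k}\Big]\le4\sqrt\epsilon\,q^{1-D}.$$
The second inequality holds because $\theta_k$ and $1/D_k$ are monotone in opposite directions. The third follows from (20), (5) and the identity $\mathbb E[1/D_k]=\int(1-qt)^nd\phi$.

So $|g|\le C_p$ on the disc $|w|\le1-p/4$, and $|g|\le C_p\sqrt\epsilon$ on the segment $[1-p,\,1-p/2]$. The two-constants theorem [22] gives $|g(0)|\le C_p\epsilon^{\alpha/2}$, where $\alpha>0$ is the harmonic measure of the segment at $0$ in the slit disc. These constants depend only on $p$ and $D$. Since $g(0)\ge1/2$, the error $\epsilon$ is bounded away from zero. ∎

## Appendix C: Other Channels

### A. Qubit Channels

Suppose a qubit channel is not complete. Its complementary channel then annihilates a nonzero traceless Hermitian operator. In a suitable basis this is a multiple of $|0\rangle\langle0|-|1\rangle\langle1|$. Hence $V|1\rangle=(U\otimes\mathbb 1)V|0\rangle$ for a unitary $U$ on $B$.

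Write $V|0\rangle=\sum_{k=1}^2|u_k\rangle|e_k\rangle$, where $U|u_k\rangle=\lambda_k|u_k\rangle$. Orthogonality of $V|0\rangle$ and $V|1\rangle$ gives $\sum_k\lambda_k\|e_k\|^2=0$. So $\lambda_2=-\lambda_1$ and $\|e_k\|^2=1/2$. Thus $V$ maps the orthonormal basis $(|0\rangle\pm\bar\lambda_1|1\rangle)/\sqrt2$ to the vectors $\sqrt2|u_k\rangle|e_k\rangle$. This is a dephasing channel.

For $\gamma=0$, the channel $\Phi_n$ is a noiseless classical channel with $n+1$ symbols. For $\gamma=1$, Schur–Weyl duality makes it equivalent to the pinching onto blocks of dimensions $n+1,n-1,n-3,\dots$. Up to constant factors, the three code sizes of a pinching are the sum, the sum of squares and the maximum of its block dimensions. This gives the first row of the table, in agreement with [4].

Now let $0<\gamma<1$. Put $U_\theta=\operatorname{diag}(1,e^{i\theta})$ and use a dilation $|k\rangle\mapsto|k\rangle|e_k\rangle$. Applying $U_\theta$ to $A$ then has the same effect as applying it to $B$.

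*Converses.* With $S=\operatorname{Tr}_{A'}|\psi\rangle\langle\phi|$,
$$F_{\psi\phi}=\|\mathcal N_\gamma(S)\|_1\le\gamma+(1-\gamma)\big(|S_{00}|+|S_{11}|\big)=\gamma+(1-\gamma)\max_\theta|\langle\phi|U_\theta|\psi\rangle|.$$
If $z(\phi)=z(\psi)$, then $\phi$ is therefore within $C\delta$ of $U_\theta\psi U_\theta^\dagger$ for some $\theta$. So each $z$ occurs in $O(1/\delta)$ triples. There are $O(\delta^{-3})$ cubes $y$. Hence (13) and (15) give $M_E^*=O(n^2)$ and $K^*=O(n^{1/2})$.

Let $s$ be the modulus of the off-diagonal entry of $\sqrt{\psi_B}$. If also $y(\phi)=y(\psi)$, then $s|e^{i\theta}-1|\le C\delta$. Thus $m(y,z)\le C/(s+\delta)$. For each integer $0\le k\le1/\delta$, there are $O((k+1)/\delta)$ cubes $y$ containing a point with $k\delta\le s<(k+1)\delta$. The sum in (14) is therefore $O(\delta^{-3})$, and $M^*=O(n^{3/2})$.

*Achievability.* Since $\mathcal N_\gamma$ has rank $4$, Proposition 4 gives $C_{\rm perm}\ge3/2$.

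For $C^E_{\rm perm}$, draw $\rho$ with Bloch vector $(\xi,0,\xi')$, where $(\xi,\xi')$ is uniform on a small square around $(1/2,0)$. Let $\psi$ be its standard purification rotated by $U_\theta$, with $\theta$ uniform. Then $\psi_E$ depends smoothly on $(\xi,\xi')$ alone, so $H(Z)\le2\log(1/\delta)+C$. The state $\psi_B$ has a bounded density in the Bloch ball, so $H(Y)\ge3\log(1/\delta)-C$. Hence
$$I(\delta)\ge2H(Y)-H(Z)\ge4\log(1/\delta)-C.$$

For $Q_{\rm perm}$, let $K=\lfloor\sqrt n/\log n\rfloor$, and encode $|k\rangle$ as $(U_{2\pi k/K}|+\rangle)^{\otimes n}$. This map is within $O(e^{-c\log^2n})$ of an isometry. The single-letter outputs are $c\,\delta\log n$ apart, so Lemma 4 identifies $k$ with error $O(e^{-c\log^2n})$. The receiver performs this measurement coherently and applies $(U_{2\pi k/K}^\dagger)^{\otimes n}$ controlled on the result. Up to an error $o(1/K)$, this leaves $|k\rangle$ tensored with a vector that does not depend on $k$. The entanglement fidelity therefore tends to one, and $Q_{\rm perm}\ge1/2$. ∎

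### B. A Measurement with Capacity 5/4

Let $A$ be the four-dimensional space of triples $(\psi_1,\psi_2,\psi_3)$, with $\psi_k\in\mathbb C^2$, satisfying
$$w_1+w_2+w_3=0,\qquad w_1=\psi_1,\quad w_2=\psi_2,\quad w_3=\operatorname{diag}(1,2)\,\psi_3.$$
The measurement returns $k$ with probability $\|\psi_k\|^2$. We use the dilation $\sum_k|k\rangle_B\otimes(|k\rangle\otimes\psi_k)_{E_0}$. Vectors of $\mathcal H$ have the same description with $\psi_k\in\mathbb C^2\otimes A'$, and $F_{\psi\phi}=\sum_k|\langle\psi_k|\phi_k\rangle|$.

*Converse.* Fix $\psi$ and suppose $z(\phi)=z(\psi)$. There are phases $\zeta_k$ with $\|\phi_k-\zeta_k\psi_k\|\le C\delta$. Since $\phi$ satisfies the linear constraint, $\|\sum_k\zeta_kw_k\|\le C\delta$.

Let $w_a$ be the longest of the three vectors, so that $\|w_a\|^2\ge1/3$. Since the vectors sum to zero, some $b\ne a$ satisfies $|\langle w_a|w_b\rangle|\ge1/6$. Choose the global phase of $\phi$ so that $\zeta_a=1$. Then $\|w_a+\zeta_bw_b\|$ equals the length of the third vector up to $C\delta$. This fixes $\operatorname{Re}(\zeta_b\langle w_a|w_b\rangle)$ up to $C\delta$, and confines $\zeta_b$ to two arcs of length $O(\sqrt\delta)$.

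The value of $\zeta_b$ determines $\phi$ up to $C\delta$, in a Lipschitz manner. So each $z$ occurs in $O(\delta^{-1/2})$ triples. There are $O(\delta^{-2})$ cubes $y$, and (13) gives $M_E^*=O(n^{5/4})$.

*Achievability.* For $u\in[\frac13,\frac23]$, $\alpha\in[\frac\pi6,\frac\pi3]$ and real $s$, let $\psi(u,\alpha,s)\in A$ be the normalized vector with
$$w_k\propto t_k(\cos\alpha,\sin\alpha),\qquad(t_1,t_2,t_3)=(u+is,\ 1-u-is,\ -1).$$
At $s=0$ the output distribution is proportional to $(u^2,\,(1-u)^2,\,\cos^2\alpha+\frac14\sin^2\alpha)$, which is a bi-Lipschitz function of $(u,\alpha)$. Take a grid of pairs $(u,\alpha)$ with spacing $L\delta$. It has at least $cn/L^2$ points.

Fix a grid point and a small $\eta>0$. Put $J=\lfloor\sqrt{\eta/\delta}\rfloor$, and write $\psi^{(j)}=\psi(u,\alpha,j\delta)$ for $0\le j<J$. Let $U=\operatorname{diag}(e^{i\delta/u},e^{-i\delta/(1-u)},1)$ act on $B$. Since $(j\delta)^2\le\eta\delta$, the vector $|\psi^{(j)}\rangle$ is within $C\eta\delta$ of $U^j|\psi^{(0)}\rangle$. After adjusting the phase of each $|\psi^{(j)}\rangle$ as in (18), the state
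$$J^{-1/2}\sum_j|j\rangle_R|\psi^{(j)}\rangle^{\otimes n}\quad\text{is within }C\eta\text{ of}\quad J^{-1/2}\sum_j|j\rangle_R\big(U^j|\psi^{(0)}\rangle\big)^{\otimes n}.\tag{21}$$

Measure $R$ in the Fourier basis on the left state of (21). This produces a random label $l\in\mathbb Z_J$ and a corresponding codeword in $\operatorname{Sym}^nA$. Since $h(\psi^{(j)},\psi^{(j')})\ge c|j-j'|\delta$, the Gram matrix argument for (17) shows that each label has probability at most $C/J$.

Now consider the right state of (21). Its output letters are iid with the distribution at $s=0$, so their type identifies the grid point except with probability $C/L^2$. Given the output letters, $R$ is in the state $J^{-1/2}\sum_je^{ij\vartheta}|j\rangle$, where $\vartheta$ is a known function of $u$ and the output type. By the tail bound for the Fejér kernel, $l$ is within $L$ of $J\vartheta/2\pi$ modulo $J$, except with probability $C/L$.

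For the left state, the receiver can therefore find the grid point and a list of $O(L)$ labels containing $l$, except with probability $C(\eta+1/L)$. For each grid point, draw $\lfloor\eta J/L\rfloor$ labels independently from the distribution of $l$, and use their codewords. The probability that the list contains a label other than the transmitted one is at most $C\eta$.

Choosing $\eta$ small and $L$ large gives $M^*(n,\epsilon)\ge c_\epsilon n\cdot n^{1/4}$. This completes the proof of Theorem 4. ∎
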